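# Precise Asymptotics of Learning with Random Features without the Gaussian Equivalence Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dhifallah and Lu computed the limiting training and generalization errors of ridge-regularized learning with random features, conditionally on a Gaussian equivalence conjecture. We prove their formulas without the conjecture. The activation may be discontinuous and non-centered, the convex loss may be nonsmooth, and the feature matrix may be deterministic, subject to an incoherence condition that we show to be necessary. For Gaussian feature matrices the conjecture fails for some centered activations, and we find the missing term. These results follow from an exact min–max formula for general feature distributions, whose main hypothesis is a law of large numbers for quadratic forms. That formula also applies to random features in every polynomial scaling regime.

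## I. Introduction

Consider $m$ independent training pairs with inputs $a_i\sim\mathcal N(0,I_n)$ and labels
$$y_i=\varphi(a_i^\top\xi)+\Delta\epsilon_i .\tag{1}$$
Here $\|\xi\|=\rho$, the $\epsilon_i$ are standard Gaussian, $\Delta\ge0$, and $\varphi$ may be random. The random feature model [2] uses the regressors $x_i=\sigma(F^\top a_i)$, where $F=[f_1,\dots,f_k]\in\mathbb R^{n\times k}$. Its weight vector $\hat w$ minimizes
$$L(w)=\frac1m\sum_{i=1}^m\ell(y_i,x_i^\top w)+\frac\lambda2\|w\|^2 .\tag{2}$$
The training error is $\min L$. The generalization error is
$$\mathcal G_{\rm test}=4^{-\upsilon}\,\mathbb E_{a,\varphi}\big[\varphi(a^\top\xi)-\hat\varphi(\hat w^\top\sigma(F^\top a))\big]^2,\tag{3}$$
where $\hat\varphi$ is an output function and $\upsilon\in\{0,1\}$.

For $Z\sim\mathcal N(0,1)$, put
$$\mu_0=\mathbb E\sigma(Z),\quad \mu_1=\mathbb EZ\sigma(Z),\quad \mu_2=\mathbb E(Z^2-1)\sigma(Z),\quad \mu_\star^2=\mathbb E\sigma(Z)^2-\mu_0^2-\mu_1^2 .$$
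The *Gaussian formulation* replaces $x_i$ by $\mu_0\mathbf 1+\mu_1F^\top a_i+\mu_\star z_i$, with independent $z_i\sim\mathcal N(0,I_k)$. Dhifallah and Lu [1] analyzed this formulation. Their main theorem transfers the answer to (2) by assuming the *uniform Gaussian equivalence conjecture* (uGEC), which they use in the form that both formulations have the same limiting errors.

### A. Main Contribution

Theorem 1 determines the training error and the law of the test score for general features. It needs no Poincaré or sub-Gaussian inequality, no smoothness of the loss, and no relation between $k$ and $m$. It has three consequences.

1. The formulas of [1] hold unconditionally for all the activations, losses and feature ensembles used there (Theorem 2). This includes the hinge and absolute losses with non-odd activations, which [1] does not cover even for the Gaussian formulation.
2. The uGEC is false under the assumptions of [1] alone. An incoherence condition on $F$ is necessary, and for Gaussian $F$ a centered activation can create an additional term, which we compute (Theorem 2 and Proposition 1).
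3. The errors have exact deterministic equivalents in all polynomial scaling regimes, for arbitrary target functions (Corollary 1).

### B. Related Work

The formulas of [1] were predicted by the replica method in [3], and the squared loss was treated in [4]. Hu and Lu [5] proved Gaussian equivalence for Gaussian $F$, smooth losses, and odd activations with three bounded derivatives. They left non-odd activations and deterministic $F$ open. Montanari and Saeed [6] allow nonconvex losses, provided that a minimizer lies in a set on which a central limit theorem holds. Their random feature application uses smooth centered activations and spherical weights. See [7] for max-margin classification. Beyond the proportional regime, [8] treats the squared loss, and [9] treats general losses in the quadratic regime and announces a follow-up on higher degrees.

For general features, the formula in Theorem 1 is the ridge case of one derived heuristically by Yaakoubi et al. [10]; see also [11], [12]. The closest rigorous result is due to Zhang et al. [13]. They prove the corresponding test-score law for general penalties, which we do not treat. They assume a Poincaré inequality for the joint law of features and labels, a second-moment matrix bounded above and below, proportional dimensions, and a $C^4$ loss with bounded derivatives and positive curvature. These hypotheses exclude ReLU and sign features, as well as the squared, hinge and absolute losses.

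Our proof reproduces the two inequalities behind the convex Gaussian min-max theorem [14] for non-Gaussian data. It borrows leave-one-out scores from [15] and Stein's method by resampling from [16]. Lemma 3 is a discrete analogue of the second-order Stein formula [17]. Random sample weights also appear in [13], as an interpolation device. The rescaling in Lemma 1 and the device of fixing the intercept come from [1].

Section II states the results and Section III derives them. Section IV concludes, and the appendix proves the auxiliary statements.

## II. Precise Performance Analysis

### A. Technical Assumptions

We begin with a general model. The pairs $\zeta_i=(x_i,y_i)$ in (2) are independent copies of $\zeta=(x,y)$, where $x\in\mathbb R^k$ and $y$ lies in any measurable space. The law, the loss and $k$ may depend on $m\to\infty$, while $\lambda>0$ and $K$ are fixed. Write $\Sigma=\mathbb Exx^\top\ne0$ and $\|v\|_\Sigma^2=v^\top\Sigma v$. Throughout, $H$ is a standard Gaussian variable independent of everything else.

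- **A.1** $\operatorname{tr}\Sigma\le Km$, and $\sup_{\|A\|\le1}\mathbb E|x^\top Ax-\operatorname{tr}A\Sigma|=o(m)$.
- **A.2** The variables $(x^\top v)^2$ with $\|v\|^2+\|v\|_\Sigma^2\le1$ are uniformly integrable, jointly in $v$ and $m$.
- **A.3** $\ell(y,\cdot)$ is convex and $0\le\ell(y,t)\le K(\bar y^2+t^2)$. Here $\bar y\ge1$ is a function of $y$, and $\bar y^2$ is uniformly integrable.
- **A.4** Either (a) $\|\Sigma\|\le K$, or (b) there is a function $0\le\ell_0\le\ell$, $K$-Lipschitz in $t$, such that for all $w$ and $\alpha\ge0$,
$$\mathbb E\ell_0(y,x^\top w+\alpha H)\ge(\|w\|_\Sigma+\alpha)/K-K(1+\|w\|^2).$$

**Remark 1.** For isotropic $x$, weak concentration of quadratic forms is exactly the condition under which all projections of $x$ obey the Marchenko–Pastur law [18].

Condition A.4(b) holds for regression with a fixed loss $\hat\ell(t-y)$, where $\hat\ell(\pm\infty)=\infty$ and $\mathbb E|y|\le K$. It also holds for classification with a fixed nonconstant loss $\hat\ell(yt)$, if both labels $\pm1$ have conditional probability bounded below. In both cases a Lipschitz minorant satisfies $\mathbb E\ell_0(y,x^\top w+\alpha H)\ge c\,\mathbb E|x^\top w+\alpha H|-C$, and A.2 gives $\|w\|_\Sigma\le C(\|w\|+\mathbb E|x^\top w|)$.

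### B. Precise Analysis for General Features

Let $\mathcal M(y,t;\kappa)=\min_z\{\ell(y,z)+(z-t)^2/2\kappa\}$ be the Moreau envelope of the loss. Define
$$\begin{aligned}\kappa(\nu)&=\tfrac1m\operatorname{tr}\Sigma(\lambda I+\nu\Sigma)^{-1},\\ \Psi(w,\alpha,\nu)&=\mathbb E\mathcal M\big(y,x^\top w+\alpha H;\kappa(\nu)\big)+\tfrac\lambda2\|w\|^2-\tfrac\nu2\alpha^2,\end{aligned}\tag{4}$$
and
$$J(w,\alpha)=\sup_{\nu>-\lambda/\|\Sigma\|}\Psi(w,\alpha,\nu),\qquad V=\min_{w\in\mathbb R^k,\ \alpha\ge0}J(w,\alpha).\tag{5}$$
This deterministic problem has a unique minimizer $(w^\star,\alpha^\star)$, by Lemma 1 below.

**Theorem 1.** *Under A.1–A.4, $\min L-V\to0$ in probability. Moreover, let $\psi(\zeta,t)$ be bounded and Lipschitz in $t$, uniformly in $\zeta$ and $m$.*

*(a) Under A.4(a), with $\zeta$ a fresh sample,*
$$\mathbb E_\zeta\psi(\zeta,x^\top\hat w)-\mathbb E\psi(\zeta,x^\top w^\star+\alpha^\star H)\xrightarrow{p}0.\tag{6}$$

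*(b) Under A.4(b), suppose that for every $R$ there is $c_R>0$ such that $\ell(y,\cdot)$ is $c_R$-strongly convex on $[-R,R]$ whenever $\bar y\le R$. Compute the score $x^\top w^\star+\alpha^\star H$ with the features $(I+\varepsilon\Sigma/\lambda)^{-1/2}x$ in place of $x$. Then (6) holds in the limit $m\to\infty$ followed by $\varepsilon\to0$.*

### C. Precise Analysis of the Feature Formulation

We return to the model (1). Let $S\sim\mathcal N(0,1)$, $Y=\varphi(\rho S)+\Delta\epsilon$, $G=F^\top F$ and $\mu=\mathbb E_a\sigma(F^\top a)$. If $F$ is random, the conditions on it are understood in probability.

- **B.1** $k/m\to\eta$ and $k/n\to\delta$, both in $(0,\infty)$. The direction of $\xi$ is uniform and independent of $F$. By rotation invariance, this covers a fixed $\xi$ with a left-orthogonally invariant $F$, as in [1].
- **B.2** $\|F\|\le K$ and $\max_j|\|f_j\|-1|\to0$. The spectral distribution of $G$ converges to a law $\mathcal P$, and
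$$\frac1k\sum_{i\ne j}G_{ij}^4\to0.\tag{7}$$
- **B.3** $\mu_1\neq0$, and $\mathbb E\sigma(r_0Z)^2<\infty$ for a constant $r_0\ge\max_j\|f_j\|$.
- **B.4** $\mathbb EY^2<\infty$, $\ell(y,\cdot)$ is convex, and $0\le\ell(y,t)\le K(1+y^2+t^2)$. If $\mu_0\ne0$, then $\mathbb E\ell(Y,t)\to\infty$ as $|t|\to\infty$, and no constant minimizes $\ell(Y,\cdot)$ almost surely.
- **B.5** One of the following regimes holds. Each defines a number $\omega$.
  - (i) $\mu_0\ne0$, and $\omega=\infty$.
  - (ii) $\|\mu\|\to0$, and $\omega=0$. This is the case if $\sigma$ is odd, or if $\mu_0=0$ and all $\|f_j\|=1$.
  - (iii) $\mu_0=0$, $F$ has independent $\mathcal N(0,1/n)$ entries, and $\omega=\delta\mu_2^2/2$.

The Gaussian and orthogonal ensembles of [1] satisfy B.2, since a bounded $\|F\|$ and $\max_{i\ne j}|G_{ij}|\to0$ imply (7). For the Gaussian ensemble, the three regimes cover all activations satisfying B.3.

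With $r\sim\mathcal P$ and $d=\mu_1^2r+\mu_\star^2$, set
$$\kappa_\infty(\nu)=\eta\,\mathbb E\frac{d}{\lambda+\nu d},\qquad \chi(\nu)=\delta\mu_1^2\,\mathbb E\frac{r}{\lambda+\nu d},\qquad \tau(\nu)=\mathbb E\frac1{\lambda+\nu d}.$$
Let $d_{\max}$ be the essential supremum of $d$, and consider
$$\min_{\vartheta,\,q,\,\beta\ge0}\ \sup_{\nu>-\lambda/d_{\max}}\ \mathbb E\mathcal M\big(Y,\vartheta+qS+\beta H;\kappa_\infty(\nu)\big)+\frac{q^2}2\Big(\frac1{\chi(\nu)}-\nu\Big)-\frac{\nu\beta^2}2+\frac{\vartheta^2}{2\omega\tau(\nu)}.\tag{8}$$
The last term is absent if $\omega=\infty$. If $\omega=0$, it stands for the constraint $\vartheta=0$.

**Theorem 2.** *Under B.1–B.5, problem (8) has a unique minimizer $(\vartheta^\star,q^\star,\beta^\star)$, and the training error converges in probability to its optimal value. Put $U=\vartheta^\star+q^\star S+\beta^\star H$. If $\hat\varphi$ grows at most linearly and is almost surely continuous at $U$, then*
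$$\mathcal G_{\rm test}\xrightarrow{p}4^{-\upsilon}\,\mathbb E[\varphi(\rho S)-\hat\varphi(U)]^2 .$$
*The same holds for the Gaussian formulation, with $\omega=\infty$ if $\mu_0\ne0$ and $\omega=0$ otherwise. In particular, the uGEC holds in regimes (i) and (ii).*

In regimes (i) and (ii), problem (8) is the scalar problem of [1]. Our $\nu$, $q$ and $\vartheta$ are their $\lambda t$, $\mu_1q$ and $\mu_0\vartheta$, and our $\kappa_\infty$ is their $T_4/\lambda$. Their lower bound on $\beta$ is enforced here by the supremum over $\nu$.

**Proposition 1 (Sharpness).** *Take the squared loss $\ell(y,t)=(y-t)^2/2$.*

*(a) Let $F$ be deterministic with unit columns, and assume B.1–B.3 except for (7). Let $\sigma$ be odd with $\mu_\star>0$, and let $\varphi=0$ and $\Delta=1$. The training error converges to the value of (8) for all $\lambda>0$ if and only if (7) holds.*

*(b) In regime (iii), if $\mu_2\ne0$ and $\mathbb EY\ne0$, the limiting training error is strictly smaller than that of the Gaussian formulation.*

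For example, (7) fails for $F=[O,O]$ with $O$ orthogonal, although the assumptions of [1] allow this matrix when $O$ is Haar distributed. Part (b) applies to the centered ReLU with a Gaussian feature matrix.

### D. Application: Polynomial Scalings

**Corollary 1.** *Fix $c>0$ and $\sigma$ with $0<\mathbb E\sigma(Z)^2<\infty$. Let $F$ have unit columns, $k\ge cm$, and $\max_{i\ne j}|G_{ij}|\le m^{-c}$. Then $x=\sqrt{m/k}\,\sigma(F^\top a)$ satisfies A.1 and A.2. Hence Theorem 1 applies to any labels and loss satisfying A.3 and A.4(b).*

Independent uniform columns on the sphere satisfy these hypotheses with high probability when $m\asymp k\asymp n^p$, for any $p>0$. Gaussian equivalence can fail in such regimes [9]. Formula (5) remains valid because it keeps the true law of $(y,x^\top w)$.

## III. Technical Details

### A. Technical Tools

The letter $C$ denotes constants independent of $m$, and $\|A\|_4^4=\|A^\top A\|_F^2$. For a function $f$ of the sample, $\mathbb E_if$ integrates out $\zeta_i$, and $f^{(i)}$ is $f$ with $\zeta_i$ resampled. The operators $P_i=I-\mathbb E_i$ are commuting orthogonal projections on $L^2$, and $\mathbb E(f-f^{(i)})^2=2\mathbb E(P_if)^2$. We use the following standard facts.

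- **T.1** [19], [20] The Efron–Stein inequality states $\operatorname{Var}f\le\sum_i\mathbb E(P_if)^2$. For a standard Gaussian argument, $\operatorname{Var}f\le\mathbb E\|\nabla f\|^2$, and polynomials of degree $N$ satisfy $\|f\|_{L^4}\le3^{N/2}\|f\|_{L^2}$.
- **T.2** [21] If $\psi$ is Lipschitz and $\alpha\ge\varepsilon$, the equation $\alpha^2f'(t)-tf(t)=\psi(t)-\mathbb E\psi(\alpha H)$ has a solution with $|f|,|f'|,|f''|\le C_\varepsilon\operatorname{Lip}(\psi)$.
- **T.3** [22] Let $\Theta(w,\nu)$ be convex and continuous in $w$ on a closed convex subset of a Hilbert space, and concave in $\nu$ on an interval containing $0$. If $\Theta(\cdot,0)$ has bounded sublevel sets, then $\min_w\sup_\nu\Theta=\sup_\nu\inf_w\Theta$.
- **T.4** [19] If $\psi(\zeta,\cdot)$ is 1-Lipschitz and vanishes at $0$, symmetrization and contraction give
$$\mathbb E\sup_{\|w\|\le R}\Big|\frac1m\sum_i\psi(\zeta_i,x_i^\top w)-\mathbb E\psi(\zeta,x^\top w)\Big|\le4R\sqrt{\operatorname{tr}\Sigma/m}.$$

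Primes on $\ell$ and $\mathcal M$ denote derivatives in $t$. The minimizer defining $\mathcal M$ is $t-\kappa\mathcal M'$, and $\mathcal M'$ is a subgradient of $\ell$ at that point. Also $\partial_\kappa\mathcal M=-(\mathcal M')^2/2$. Under A.3, both $\partial\ell$ and $\mathcal M'$ are bounded by $C(\bar y+|t|)$. If $\ell'$ is bounded and Lipschitz, then $\mathcal M'$ obeys the same bounds, and $\mathcal M,\mathcal M'$ are Lipschitz in $\kappa$.

### B. Analysis for General Features

For $0\le\nu_0<\lambda/\|\Sigma\|$, let $J_{\nu_0}=\sup_{\nu\ge-\nu_0}\Psi$.

**Lemma 1 (Convexity).** *$\Psi$ is concave in $\nu$, and $J_{\nu_0}-\frac\lambda2\|w\|^2-\frac{\nu_0}2\alpha^2$ is convex. The function $J$ has a unique minimizer, which minimizes every $J_{\nu_0}$ with the same value. Consequently,*
$$J_{\nu_0}(w,\alpha)\ge V+\tfrac\lambda2\|w-w^\star\|^2+\tfrac{\nu_0}2(\alpha-\alpha^\star)^2.\tag{9}$$

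The proof is in Appendix A. In steps 1–4 we assume A.4(a) and take $\nu_0=\lambda/2K$.

**1) Smoothing and random weights.** For $\gamma\in(0,1)$, put
$$\ell^\gamma(y,t)=\mathbb E_Z\inf_z\{\ell(y,z)+|t+\gamma^2Z-z|/\gamma\}-\gamma .$$
This function is smooth and convex in $t$. It satisfies $-\gamma\le\ell^\gamma\le\ell$, and its first two derivatives are bounded by $\gamma^{-1}$ and $\gamma^{-3}$.

Attach to each sample an independent weight $s_i$. It equals $1$ with probability $1-\gamma$ and is otherwise uniform on $[0,1]$. Regard $s_i$ as part of $\zeta_i$, and give sample $i$ the loss
$$\ell_i(t)=s_i\,\mathbf 1\{\|x_i\|^2\le2Km,\ \bar y_i\le1/\gamma\}\,\ell^\gamma(y_i,t).$$
A subscript $\gamma$ refers to these losses, with the function $\kappa$ unchanged.

**Lemma 2 (Smoothing).** *As $m\to\infty$ and then $\gamma\to0$, the following quantities tend to zero: $\mathbb E|\min L-\min L_\gamma|$, $\mathbb E\|\hat w-\hat w_\gamma\|^2$, $V-V_\gamma$, and $\|w^\star-w^\star_\gamma\|+|\alpha^\star-\alpha^\star_\gamma|$.*

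The proof is in Appendix B. It therefore suffices to treat a fixed $\gamma$. We drop the subscript and let constants depend on $\gamma$.

We also set $x=0$ on the event $\|x\|^2>2Km$, whose probability vanishes by A.1. This changes neither $L$ nor $\Psi$. It preserves A.1 and A.2 with the original $\Sigma$, and now $\|x\|^2\le Cm$ and $\mathbb Exx^\top\preceq\Sigma$.

**2) Two substitutes for Gaussianity.** Call a family $f=(f_i)_{i\le m}$ of functions of the sample *regular* if $|f_i|\le C$ and $\sum_{i\ne j}\mathbb E(P_jf_i)^2\le Cm$. Define the centered vector $b_f=\frac1m\sum_iP_i(f_ix_i)$. Since $P_i$ is self-adjoint, every square-integrable random vector $W$ satisfies
$$\mathbb E\,b_f^\top W=\frac1m\sum_i\mathbb E[f_i\,x_i^\top P_iW].\tag{10}$$

**Lemma 3 (Isometry).** *For regular $f,g$ and deterministic $A$ with $\|A\|\le C$,*
$$\mathbb E\,b_f^\top Ab_g=\frac{\operatorname{tr}A\Sigma}m\cdot\frac1m\sum_i\mathbb Ef_ig_i+o(1).$$

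Call a centered random vector $W$ *admissible* if it has both of the following properties.

- $\|W\|\le C$, $\sum_i\mathbb E\|P_iW\|^2\le C$, and $\operatorname{Var}\|W\|_\Sigma^2\to0$.
- $W=\sum_iP_ip_i$, where $\|p_i\|\le C/\sqrt m$ and the matrix $\Pi=[p_1,\dots,p_m]$ satisfies $\mathbb E\|\Pi\|_4^4\le C/m$.

**Lemma 4 (Gaussian Scores).** *Let $W$ be admissible, let $\alpha^2=\mathbb E\|W\|_\Sigma^2$, and let $\psi(\zeta,t)$ be integrable and $C$-Lipschitz in $t$. Then both $\mathbb E\psi(\zeta,x^\top W)$ and $\frac1m\sum_i\mathbb E\psi(\zeta_i,x_i^\top\mathbb E_iW)$ equal $\mathbb E\psi(\zeta,\alpha H)+o(1)$.*

**Lemma 5 (Stability).** *Let $u_i=\ell_i'(x_i^\top\hat w)$.*

*(a) $\|\hat w-\hat w^{(i)}\|\le C/\sqrt m$, and $u$ is regular.*

*(b) The variances of $\min L$ and of $g(\hat w)$ tend to zero, for any $C$-Lipschitz $g$.*

*(c) $\hat w-\mathbb E\hat w$ is admissible, and so is $Qb_u$ for deterministic symmetric $Q$ with $\|Q\|\le C$.*

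These lemmas are proved in Appendices C–E. They hold along arbitrary sequences, so their error terms are uniform for fixed constants. Below, $\mathcal M_i$ is the Moreau envelope of $\ell_i$.

**3) The lower bound.** Put $\bar w=\mathbb E\hat w$, $\tilde w=\hat w-\bar w$ and $\hat\alpha^2=\mathbb E\|\tilde w\|_\Sigma^2$. Fix $\nu\ge-\nu_0$, and let $\kappa=\kappa(\nu)$ and $Q=(\lambda I+\nu\Sigma)^{-1}$. Then $\|Q\|\le2/\lambda$. Define
$$h_i=x_i^\top\mathbb E_i\hat w,\qquad f_i=\mathcal M_i'(h_i;\kappa).$$
The vector $\mathbb E_i\hat w$ is independent of $\zeta_i$, and it moves by at most $C/\sqrt m$ when $\zeta_j$ is resampled. Hence $f$ is regular. The subgradient inequality at $h_i-\kappa f_i$ gives
$$\ell_i(x_i^\top\hat w)\ge\mathcal M_i(h_i;\kappa)+\tfrac\kappa2f_i^2+f_i\,x_i^\top P_i\hat w .$$
Average over $i$ and take expectations. By (10), the last term becomes $\mathbb E b_f^\top\tilde w$. Lemma 3 bounds it from below:
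$$\mathbb Eb_f^\top\tilde w\ge-\tfrac12\mathbb Eb_f^\top Qb_f-\tfrac12\mathbb E\tilde w^\top Q^{-1}\tilde w=-\frac\kappa{2m}\sum_i\mathbb Ef_i^2-\frac\lambda2\mathbb E\|\tilde w\|^2-\frac\nu2\hat\alpha^2+o(1).$$
Now add the penalty and apply Lemma 4 to $\tilde w$. This gives $\mathbb E\min L\ge\Psi(\bar w,\hat\alpha,\nu)-o(1)$, uniformly in $\nu$. Thus
$$\mathbb E\min L\ge J_{\nu_0}(\bar w,\hat\alpha)-o(1).\tag{11}$$

**4) The upper bound.** If $\alpha^\star=0$, then $V=\mathbb EL(w^\star)\ge\mathbb E\min L$. Otherwise, put $\beta^2=\mathbb Eu_1^2$ and let $\nu\ge0$ minimize $\beta^2\kappa(\nu)+\nu\alpha^{\star2}$. The number $\alpha_1^2=-\beta^2\kappa'(\nu)$ is at most $\alpha^{\star2}$, with equality if $\nu>0$. With $\kappa$ and $Q$ as before, define
$$W=w^\star-Qb_u .$$

Replace each loss in $L$ by its tangent at $x_i^\top\hat w$. The resulting objective is still minimized by $\hat w$, with the same value. At any point $h$, the $i$th tangent is at most $\mathcal M_i(h;\kappa)+\kappa u_i^2/2$. Evaluating the objective at $W$ therefore gives
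$$\min L\le\frac1m\sum_i\Big[\mathcal M_i(x_i^\top\mathbb E_iW;\kappa)+\tfrac\kappa2u_i^2+u_i\,x_i^\top P_iW\Big]+\frac\lambda2\|W\|^2 .$$
By Lemma 3 and the identity $\lambda Q^2=Q-\nu Q\Sigma Q$, the following hold up to $o(1)$:
$$\mathbb Eb_u^\top W=-\kappa\beta^2,\qquad \mathbb E\|Qb_u\|_\Sigma^2=\alpha_1^2,\qquad \lambda\mathbb E\|Qb_u\|^2=\kappa\beta^2-\nu\alpha_1^2 .$$
Using (10) and Lemma 4, we obtain
$$\mathbb E\min L\le\Psi(w^\star,\alpha_1,\nu)+o(1)\le\Psi(w^\star,\alpha^\star,\nu)+o(1)\le V+o(1).\tag{12}$$
The middle inequality is an equality if $\nu>0$. If $\nu=0$, it is Jensen's inequality.

Together, (9), (11) and (12) show that $\mathbb E\min L-V$, $\|\bar w-w^\star\|$ and $\hat\alpha-\alpha^\star$ tend to zero. Lemmas 4 and 5(b) then prove Theorem 1 under A.4(a).

**5) Unbounded spectrum.** Assume A.4(b), and let $\hat w_\varepsilon$ minimize $L_\varepsilon=L+\frac\varepsilon2\|w\|_\Sigma^2$. After a change of variables, this is problem (2) for the features $(I+\varepsilon\Sigma/\lambda)^{-1/2}x$, which satisfy A.1, A.2 and A.4(a). Hence $\min L_\varepsilon-V_\varepsilon\to0$ in probability, where
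$$V_\varepsilon=\min_{w,\alpha}\Big\{\sup_{\nu\ge\varepsilon}\Psi(w,\alpha,\nu)+\tfrac\varepsilon2(\|w\|_\Sigma^2+\alpha^2)\Big\}.$$

For $0\le\nu\le\varepsilon$ we have $\Psi(w,\alpha,\nu)\le\Psi(w,\alpha,\varepsilon)+\varepsilon\alpha^2/2$. It follows that
$$V\le V_\varepsilon\le V+\tfrac\varepsilon2(\|w^\star\|_\Sigma^2+\alpha^{\star2}).$$
Moreover, $\Psi(w^\star,\alpha^\star,0)\le V\le C$ and $\mathcal M\ge\ell_0-K^2\kappa(0)/2$. These bound $\|w^\star\|$, and A.4(b) then bounds $\|w^\star\|_\Sigma$ and $\alpha^\star$.

On the empirical side, $\|\hat w\|=O_P(1)$ because $L(\hat w)\le L(0)$. Applying T.4 to $\ell_0$ and using A.4(b) gives $\|\hat w\|_\Sigma=O_P(1)$. Since $0\le\min L_\varepsilon-\min L\le\frac\varepsilon2\|\hat w\|_\Sigma^2$, the statement on the training error follows.

For part (b), let $v=\hat w_\varepsilon-\hat w$. Let $I_R$ be the set of indices for which $\bar y_i$, $|x_i^\top\hat w|$ and $|x_i^\top\hat w_\varepsilon|$ are at most $R$. Then
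$$\frac\lambda2\|v\|^2+\frac{c_R}{2m}\sum_{i\in I_R}(x_i^\top v)^2\le L(\hat w_\varepsilon)-L(\hat w)\le\frac\varepsilon2\|\hat w\|_\Sigma^2 .$$
Since $\|\hat w_\varepsilon\|_\Sigma\le\|\hat w\|_\Sigma$, T.4 shows that $I_R$ omits a fraction $O_P(1/R)$ of the indices. Thus $\|v\|$ and $\frac1m\sum_i\min(1,|x_i^\top v|)$ vanish in the iterated limit. By T.4 on a small ball, so does $\mathbb E_\zeta\min(1,|x^\top v|)$. Part (a), applied to $\hat w_\varepsilon$, finishes the proof of Theorem 1. ∎

### C. Random Feature Model Analysis

To prove convergence in probability, we may pass to subsequences along which the hypotheses hold almost surely. Theorem 1 is applied conditionally on $(F,\xi)$.

**1) The limiting model.** On $L^2(\mathcal P)\oplus L^2(\mathcal P)$, let $\Omega_\infty$ be multiplication by $d$, and let $c_\infty=(\mu_1\sqrt{\delta r},0)$. Put $\mu_\infty=(0,\sqrt\omega)$ in regime (iii) and $\mu_\infty=0$ otherwise. Let $T(w)$ be a centered linear process, jointly Gaussian with $S$, such that
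$$\mathbb ET(w)^2=\langle w,\Omega_\infty w\rangle,\qquad \mathbb E\,ST(w)=\langle c_\infty,w\rangle .$$
It exists by Cauchy–Schwarz, because $\delta\,\mathcal P(r>0)\le1$.

Define $\Psi^\infty$ and $J^\infty$ as in (4)–(5), using $\kappa_\infty$, the label $Y$ and the score $\vartheta_0+\langle\mu_\infty,w\rangle+T(w)$. Here $\vartheta_0$ is a free variable in regime (i) and is zero otherwise. Lemma 1 holds for this model with the same proof.

**Lemma 6 (Unique Intercept).** *In regime (i), $\vartheta_0\mapsto\min_{w,\alpha}J^\infty$ has a unique minimizer.*

The proof is in Appendix F. Now put
$$\vartheta=\vartheta_0+\langle\mu_\infty,w\rangle,\qquad q=\langle c_\infty,w\rangle,\qquad \beta^2=\alpha^2+\langle w,\Omega_\infty w\rangle-q^2.$$
In these variables,
$$\Psi^\infty=\mathbb E\mathcal M(Y,\vartheta+qS+\beta H;\kappa_\infty(\nu))+\tfrac12\langle w,(\lambda+\nu\Omega_\infty)w\rangle-\tfrac\nu2(q^2+\beta^2).$$
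Fix $(\vartheta,q,\beta)$. The constraint $\alpha^2\ge0$ can be dropped, because violating it makes the supremum over $\nu$ infinite. By T.3, we may minimize over $w$ first, subject to the linear constraints. The quadratic form then contributes $q^2/2\chi(\nu)$, plus $\vartheta^2/2\omega\tau(\nu)$ in regime (iii).

This is the objective of (8). Hence (8) has the same value as $\min J^\infty$, and it has a unique minimizer.

**2) Separating the mean.** In regime (i), $\|\mu\|\to\infty$. Put $e=\mu/\|\mu\|$ and $\bar x=(I-ee^\top)(x-\mu)$. Writing the weights as $\vartheta_0e/\|\mu\|+w$ with $w\perp e$, the score becomes
$$\vartheta_0\big(1+e^\top(x-\mu)/\|\mu\|\big)+\bar x^\top w .$$
We fix $\vartheta_0$, absorb the first term into the label, and use the features $\bar x$. The remaining penalty $\lambda\vartheta_0^2/2\|\mu\|^2$ tends to zero.

In the other two regimes we use the features $x$. We put $\bar x=x-\mu$ in regime (ii). In regime (iii) we put $\bar x=\sigma(\hat F^\top a)$, where $\hat F$ is $F$ with normalized columns. Let $\Omega=\mathbb E\bar x\bar x^\top$ and $B=\mathbb E\bar xa^\top$.

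**Lemma 7 (Random Features).** *The features just chosen, and the vector $(a,\bar x)$, satisfy A.1, A.2 and A.4(a). Moreover,*
$$\|\Omega-\mu_1^2G-\mu_\star^2I\|_F^2+\|B-\mu_1F^\top\|_F^2=o(k).\tag{13}$$
*The score equals $\vartheta_0+(\mu^\circ+\bar x)^\top w$ up to an $L^2$ error $o(1)(1+\|w\|)$. Here $\mu^\circ=0$ in regimes (i) and (ii). In regime (iii), $\mu^\circ=\mu_2g_1/\sqrt{2n}$, where $g_1\sim\mathcal N(0,I_k)$ is independent of $(\hat F,\xi)$.*

The proof is in Appendix G. The error in the score changes $J_{\nu_0}$ by $o(1)$ on bounded sets, so by (9) we may discard it. Fix a sufficiently small $\nu_0>0$. By (13), $\kappa\to\kappa_\infty$ on $[-\nu_0,\infty]$, and the convergence is uniform by monotonicity.

**3) Identifying the minimizer.** Identify $S$ with $a^\top\xi/\|\xi\|$, and let $c=\mathbb E\bar xS$. For $\theta\in\mathbb R^2\times[0,\infty)$, define
$$w_\theta=(\lambda I+\theta_3\Omega)^{-1}(\theta_1c+\theta_2\mu^\circ),$$
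and define $w_\theta^\infty$ by the same formula in the limiting model. Put $T=\bar x^\top w_\theta$ and $T^\infty=T(w_\theta^\infty)$.

**Lemma 8 (Random Teacher).** *Along a further subsequence, almost surely, the following hold for all $\theta$ and all bounded measurable $\psi(S,T)$ that are uniformly Lipschitz in $T$:*
$$\|w_\theta\|\to\|w_\theta^\infty\|,\qquad \mu^{\circ\top}w_\theta\to\langle\mu_\infty,w_\theta^\infty\rangle,\qquad \mathbb E_a\psi(S,T)\to\mathbb E\psi(S,T^\infty),$$
$$\big\|\mathbb E_a\big[\bar x\,(\psi(S,T)-z_1S-z_2T)\big]\big\|\to0.\tag{14}$$
*Here $z_1S+z_2T^\infty$ is the $L^2$ projection of $\psi(S,T^\infty)$ onto the span of $S$ and $T^\infty$.*

The proof is in Appendix H. The variational part of the proof of Lemma 2 applies to both the finite and the limiting model, with $\ell^\gamma$ as the approximating loss. We may therefore assume that $\ell'$ is bounded and Lipschitz.

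Fix $\alpha$ and a Moreau parameter $\kappa\ge0$, and consider the strongly convex problem
$$\min_w\ \mathbb E\mathcal M(y,\text{score}(w)+\alpha H;\kappa)+\tfrac\lambda2\|w\|^2 .\tag{15}$$
At its minimizer in the limiting model, let $\psi(S,T)$ be $\mathcal M'$ averaged over $H$ and the label noise. Gaussian integration by parts turns the stationarity condition into
$$\lambda w+(\mathbb E\psi)\mu_\infty+z_1c_\infty+z_2\Omega_\infty w=0,\qquad z_2=\mathbb E\partial_T\psi\ge0 .$$
So the minimizer is $w^\infty_\theta$ with $\theta=(-z_1,-\mathbb E\psi,z_2)$. By Lemma 8, the gradient of the finite-dimensional problem (15) at $w_\theta$ tends to zero. Its minimizer is therefore $w_\theta+o(1)$. The same holds if the parameters $(\alpha,\kappa)$ merely converge.

By T.3, choose $\nu_n\ge-\nu_0$ with $\min_w\Psi(w,\alpha^\star,\nu_n)\ge V-1/n$. Strong convexity places $w^\star$ within $O(n^{-1/2})$ of the minimizer of $\Psi(\cdot,\alpha^\star,\nu_n)$. Pass to a subsequence along which $(\alpha^\star,\kappa(\nu_n))$ converges. Then $w^\star=w_\theta+o(1)$ for a fixed $\theta$. The same use of T.3 shows that the weight vector minimizing $J^\infty$ is a limit of vectors $w_{\theta'}^\infty$.

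For every fixed $(\theta',\alpha)$, Lemma 8 and the uniform convergence of $\kappa$ give
$$J_{\nu_0}(w_{\theta'},\alpha)\to J_{\nu_0}^\infty(w^\infty_{\theta'},\alpha).$$
It follows that $V\to\min_{w,\alpha}J^\infty$, and that $(w_\theta^\infty,\lim\alpha^\star)$ is the minimizer. By Lemma 8 again, the joint law of the label and $\text{score}(w^\star)+\alpha^\star H$ converges to its counterpart in the limiting model.

**4) The training and generalization errors.** In regimes (ii) and (iii), Theorem 1 now gives the limiting training error and test-score law.

In regime (i), it gives them for each fixed $\vartheta_0$. The empirical optimal value is convex in $\vartheta_0$, so its pointwise convergence in probability is locally uniform [23]. By Lemma 6, the optimal intercept converges to $\vartheta^\star$, and $\min L$ converges to the value of (8). Strong convexity of $L$ shows that the optimal weights are within $o_P(1)$ of those obtained with $\vartheta_0=\vartheta^\star$.

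In all regimes, the law of $\varphi(\rho S)$ and the test score thus converges to that of $(\varphi(\rho S),U)$. The squared scores are uniformly integrable by A.2, so (3) converges as claimed. For the Gaussian formulation, Lemma 7 holds with $\mu^\circ=0$ because the features are Gaussian, and the remaining steps are identical. This proves Theorem 2. ∎

## IV. Conclusion

The conditional theorem of [1] holds without its conjecture under (7), with an additional term for some centered activations. It is a special case of formula (5), which does not require Gaussian equivalence.

Our results give no convergence rates and concern a fixed ridge parameter. When $\|\Sigma\|$ is unbounded, Theorem 1 needs coercivity, and its test-score law needs local strong convexity. In polynomial regimes we have not reduced (5) to a scalar problem.

## V. Appendix: Technical Details

### A. Proof of Lemma 1

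Write $\kappa(\nu)=\int(\lambda/e+\nu)^{-1}\pi(de)$, where $\pi$ gives mass $1/m$ to each nonzero eigenvalue of $\Sigma$. We use only that $\pi$ is finite, nonzero and of bounded support, and that the score is a continuous affine function of $w$ with values in $L^2$.

Cauchy–Schwarz gives $\kappa\kappa''\ge2\kappa'^2$, so $1/\kappa$ is concave. Hence $\mathcal M$ is a minimum of concave functions of $\nu$, and $\Psi$ is concave in $\nu$.

For $\alpha>0$, substitute $\nu=p/\alpha-\nu_0$. Then
$$J_{\nu_0}-\tfrac\lambda2\|w\|^2-\tfrac{\nu_0}2\alpha^2=\sup_{p\ge0}\Big\{\mathbb E\mathcal M\Big(y,x^\top w+\alpha H;\int\frac{\alpha\,\pi(de)}{(\lambda/e-\nu_0)\alpha+p}\Big)-\frac{p\alpha}2\Big\}.$$
The integral is concave in $\alpha$, while $\mathcal M$ is jointly convex in $(t,\kappa)$ and nonincreasing in $\kappa$. So the right side is convex. It is lower semicontinuous and bounded above by $\mathbb E\ell(y,x^\top w+\alpha H)$, with equality at $\alpha=0$. It is therefore continuous at $\alpha=0$, and convexity extends there. For $\nu_0>0$, $J_{\nu_0}$ thus has a unique minimizer.

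Fix $(w,\alpha)$. The derivative
$$\partial_\nu\Psi(w,\alpha,0)=\tfrac12\big(-\kappa'(0)\,\mathbb E(\mathcal M')^2-\alpha^2\big)$$
is continuous in $\alpha$ and nonnegative at $\alpha=0$. If it is nonnegative at $\alpha$, concavity gives $J(w,\alpha)=J_0(w,\alpha)$. Otherwise it vanishes at some $\alpha'<\alpha$, and Jensen's inequality gives
$$J(w,\alpha')=\Psi(w,\alpha',0)\le\Psi(w,\alpha,0)\le J_0(w,\alpha).$$
Since $J_0\le J_{\nu_0}\le J$, the three infima agree. Applying this construction to the minimizer of $J_{\nu_0}$ shows that it is the unique minimizer of $J$. Strong convexity gives (9). ∎

### B. Proof of Lemma 2

The Lipschitz envelope in the definition of $\ell^\gamma$ equals $\ell$ wherever $\ell$ has a subgradient of size at most $1/\gamma$. With constants independent of $\gamma$, we therefore have $|\ell_i'(t)|\le C(\bar y_i+|t|)$ and
$$0\le\ell(y_i,t)-\ell_i(t)\le\gamma+K(\bar y_i^2+t^2)\,\mathbf 1\{s_i<1\text{ or }\|x_i\|^2>2Km\text{ or }C(\bar y_i+|t|)>1/\gamma\}.\tag{16}$$
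If $t$ is random and $t^2$ is uniformly integrable, the expectation of (16) vanishes in the stated limit.

Change the losses in $L$ one at a time. At step $i$, let $w_0$ minimize the current objective without sample $i$, and let $w_1$ minimize it with the loss $\ell_i$ added. The optimal value changes by at most $m^{-1}[\ell(y_i,t)-\ell_i(t)]$, evaluated at $t=x_i^\top w_1$. Strong convexity gives
$$|x_i^\top(w_1-w_0)|\le\frac{\|x_i\|^2}{\lambda m}|\ell_i'(x_i^\top w_0)|\le C(\bar y_i+|x_i^\top w_0|).$$
The vector $w_0$ is independent of $\zeta_i$, and $\|w_0\|^2\le C+Cm^{-1}\sum_{j\ne i}\bar y_j^2$. By A.2 and A.3, $(x_i^\top w_1)^2$ is uniformly integrable. Summing over $i$ proves the first claim. Since $L_\gamma\le L$, we also have
$$\tfrac\lambda2\|\hat w-\hat w_\gamma\|^2\le L_\gamma(\hat w)-\min L_\gamma\le\min L-\min L_\gamma .$$

For the variational problem, $V_\gamma\le V\le C$, so $(w_\gamma^\star,\alpha_\gamma^\star)$ is bounded. Let $h$ be the corresponding score, including $\alpha^\star_\gamma H$. The difference $\mathcal M-\mathcal M_\gamma$ at $h$ is at most (16), evaluated at the proximal point of $h$ for the approximating loss. That point has size at most $C(\bar y+|h|)$, uniformly in $\kappa\le\kappa(-\nu_0)\le C$. Thus $J_{\nu_0}(w_\gamma^\star,\alpha_\gamma^\star)-V_\gamma$ vanishes in the limit, and (9) gives the remaining claims. ∎

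### C. Proof of Lemma 3

Expand $\mathbb Eb_f^\top Ab_g$ as a double sum. Since $\|\mathbb E_i[f_ix_i]\|\le C$, the diagonal terms contribute
$$m^{-2}\sum_i\mathbb E[f_ig_i\,x_i^\top Ax_i]+O(1/m).$$
By A.1, this is the asserted main term up to $o(1)$.

For $i\ne j$, commuting the projections gives
$$\mathbb E\big[P_i(f_ix_i)^\top A\,P_j(g_jx_j)\big]=\mathbb E\big[(P_jf_i)(P_ig_j)\,x_i^\top Ax_j\big].$$
Split according to whether $|x_i^\top Ax_j|\le\varepsilon m$. By regularity, the off-diagonal terms contribute at most
$$C\varepsilon+\frac C{\varepsilon m}\,\mathbb E\big[(x_1^\top Ax_2)^2\,\mathbf 1\{|x_1^\top Ax_2|>\varepsilon m\}\big].$$
The variables $(x_1^\top Ax_2)^2/m$ are uniformly integrable, by A.2 and $\|x_2\|^2\le Cm$. So the second term tends to zero. ∎

### D. Proof of Lemma 4

The pair $(\zeta_i,x_i^\top W^{(i)})$ has the law of $(\zeta,x^\top W)$, and $\mathbb E(x_i^\top(W^{(i)}-\mathbb E_iW))^2\le C\mathbb E\|P_iW\|^2$. It thus suffices to treat the fresh score $T=x^\top W$.

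If $\alpha<\varepsilon$, the error is $O(\varepsilon)$. Otherwise, by T.2, it suffices to prove $\mathbb E[Tf(T)-\alpha^2f'(T)]\to0$. Here $f$ may depend on $\zeta$, and $f,f',f''$ are bounded.

Put $q_i=W-W^{(i)}$ and $N=[q_1,\dots,q_m]$, so that $\mathbb E\|N\|_F^2\le C$. The representation $W=\sum_iP_ip_i$ gives
$$\mathbb E[Tf(T)]=\sum_i\mathbb E\big[x^\top p_i\,(f(T)-f(T^{(i)}))\big]=\mathbb E[f'(T)\,x^\top\Pi N^\top x]+\mathcal E .$$
By Taylor's formula and Cauchy–Schwarz, for every $R\ge1$,
$$\mathcal E^2\le C\sum_i\mathbb E\big[(x^\top p_i)^2\min(1,(x^\top q_i)^2)\big]\le\frac{CR}m+C\sum_i\mathbb E\big[(x^\top p_i)^2\mathbf 1\{m(x^\top p_i)^2>R\}\big].$$
Since $\|p_i\|\le C/\sqrt m$, A.2 shows that $\mathcal E\to0$.

Next, split $\Pi=\Pi_1+\Pi_2$, where $\Pi_2$ carries the singular values above $R/\sqrt m$. Then
$$\mathbb E\|\Pi_2\|_F^2\le C/R^2,\qquad \|\Pi_1N^\top\|_F^2\le R^2\|N\|_F^2/m .$$
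The singular values of $\Pi_1N^\top$ above $R^3/m$ therefore sum to at most $\|N\|_F^2/R$. So $\Pi N^\top$ is the sum of a matrix of operator norm at most $R^3/m$ and a matrix of expected nuclear norm at most $C/R$. Both are independent of $x$. By A.1,
$$\mathbb E|x^\top\Pi N^\top x-\Gamma|\le R^3o(1)+C/R,\qquad\text{where }\ \Gamma=\sum_ip_i^\top\Sigma q_i .$$

Hence $\mathbb E[Tf(T)]=\mathbb E[\phi\Gamma]+o(1)$, with $\phi=\mathbb E_\zeta f'(T)$. This variable is bounded and satisfies $|\phi-\phi^{(i)}|\le C\|q_i\|$. Using the representation of $W$ once more,
$$\mathbb E[\phi\|W\|_\Sigma^2]=\mathbb E[\phi\Gamma]+\sum_i\mathbb E\big[(\phi-\phi^{(i)})\,p_i^\top\Sigma W^{(i)}\big].$$
The square of the last sum is at most
$$C\sum_i\mathbb E(p_i^\top\Sigma W^{(i)})^2\le C\mathbb E\|\Pi\|^2+\tfrac Cm\mathbb E\|N\|_F^2\to0 .$$
Finally, $\mathbb E[\phi\|W\|_\Sigma^2]=\alpha^2\mathbb E\phi+o(1)$, because $\operatorname{Var}\|W\|_\Sigma^2\to0$. ∎

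### E. Proof of Lemma 5

Write $\partial_j=\partial/\partial s_j$. Suppose that $f$ is $C^1$ in $s_j$ and does not depend on $(x_j,y_j)$ when $s_j=0$. The law of $s_j$ dominates $\gamma$ times Lebesgue measure on $[0,1]$. Therefore
$$\mathbb E(P_jf)^2\le\mathbb E(f-f|_{s_j=0})^2\le\mathbb E\int_0^1(\partial_jf)^2ds_j\le\gamma^{-1}\mathbb E(\partial_jf)^2 .\tag{17}$$

Let $X$ have rows $x_i^\top$. Put $\Xi=\operatorname{diag}(\ell_i''(x_i^\top\hat w))$ and $\Lambda=\lambda I+X^\top\Xi X/m$. Differentiating the equation $\lambda\hat w+X^\top u/m=0$ gives
$$D:=[\partial_1\hat w,\dots,\partial_m\hat w]=-\tfrac1m\Lambda^{-1}X^\top\operatorname{diag}(v),\qquad |v_j|\le C,$$
where $v_j$ is $u_j$ without its factor $s_j$. Thus $\|\hat w-\hat w^{(i)}\|\le C/\sqrt m$. Also $\|\hat w\|\le C$, since $L(\hat w)\le L(0)\le C$. Furthermore,
$$\mathbb E\|X\|_4^4=\sum_{i,j}\mathbb E(x_i^\top x_j)^2\le Cm^3,\qquad\text{so}\qquad\mathbb E\|D\|_4^4\le C/m.\tag{18}$$

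*Parts (a) and (b).* By T.1, (17) and (18), $\operatorname{Var}g(\hat w)\le C\mathbb E\|D\|^2\le Cm^{-1/2}$ for smooth $C$-Lipschitz $g$, and for all such $g$ by approximation. Next, $|\partial_j\min L|\le C(1+|x_j^\top\hat w|)/m$. Here $x_j^\top\hat w$ is within $C$ of $x_j^\top\mathbb E_j\hat w$, so $\operatorname{Var}\min L\le C/m$.

We have $\partial_ju_i=(\Xi XD)_{ij}+v_j\mathbf 1_{i=j}$. From $X^\top\Xi^2X\preceq Cm\Lambda$ we get $\|\Xi X\Lambda^{-1}\|\le C\sqrt m$. Consequently,
$$\|\Xi XD\|_F^2\le C\|X\|_F^2/m\le Cm,\qquad \mathbb E\|\Xi XD\|^2\le C\mathbb E\|X\|^2/m\le C\sqrt m .$$
By (17), the first bound shows that $u$ is regular. The second shows that
$$\operatorname{Var}(\|u\|^2/m)\le Cm^{-1/2}.\tag{19}$$

*Admissibility of $\hat w-\mathbb E\hat w$.* Take $p_i$ to be the Doob martingale differences of $\hat w$. Then $P_ip_i=p_i$ and $\|p_i\|\le C/\sqrt m$. For $i<j$, the variable $p_i^\top p_j$ is a conditional expectation of $P_j(p_i^\top\hat w)$. So (17) gives $\mathbb E(p_i^\top p_j)^2\le C\mathbb E(p_i^\top\partial_j\hat w)^2$. Summing over $i$ and $j$,
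$$\mathbb E\|\Pi\|_4^4\le\frac Cm+C\mathbb E\|\Pi^\top D\|_F^2\le\frac Cm+C\big(\mathbb E\|\Pi\|_4^4\big)^{1/2}m^{-1/2}.$$
Hence $\mathbb E\|\Pi\|_4^4\le C/m$. The other requirements follow from parts (a) and (b).

*Admissibility of $Qb_u$.* Take $p_i=u_iQx_i/m$. The bounds on $p_i$ and $\Pi$ follow from (18). Stationarity gives
$$b_u=-\lambda\hat w-\frac1m\sum_i\mathbb E_i[u_ix_i].$$
Since $\|\mathbb E_i[fx_i]\|^2\le C\mathbb E_if^2$ and $u$ is regular, we obtain $\|b_u\|\le C$ and $\sum_j\mathbb E\|P_jb_u\|^2\le C$.

It remains to show that $\phi=b_u^\top Ab_u$ concentrates, where $A=Q\Sigma Q$. This variable is bounded and $\sum_j\mathbb E(\phi-\phi^{(j)})^2\le C$, so $(\phi u_i)_i$ is regular. Moreover,
$$b_{\phi u}-\phi b_u=\frac1m\sum_i\big(\phi\,\mathbb E_i[u_ix_i]-\mathbb E_i[\phi u_ix_i]\big).$$
The $i$th summand has mean square at most $C\mathbb E(\phi-\phi^{(i)})^2$, so this difference tends to zero in $L^2$. Lemma 3 and (19) now give
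$$\mathbb E\phi^2=\mathbb Eb_{\phi u}^\top Ab_u+o(1)=\frac{\operatorname{tr}A\Sigma}m\,\mathbb E\Big[\phi\frac{\|u\|^2}m\Big]+o(1)=(\mathbb E\phi)^2+o(1).\qquad∎$$

### F. Proof of Lemma 6

Let $\ell_1$ be the largest 1-Lipschitz minorant of $\ell$. Since $\mathcal M\ge\ell_1-\kappa/2$, we have $J^\infty_{\nu_0}\ge\mathbb E\ell_1(Y,\vartheta_0)-C$. By B.4 and convexity, $\ell(Y,\cdot)$ diverges in each direction with positive probability, and so does $\ell_1(Y,\cdot)$. A minimizer therefore exists.

The convexity in Lemma 1 is joint in $(\vartheta_0,w,\alpha)$, so all minimizers share the same $(w,\alpha)$. Suppose that $\vartheta_1<\vartheta_2$ are both optimal, and let $\vartheta$ be their midpoint.

If $\alpha>0$, the supremum over $\nu\ge-\nu_0$ at $\vartheta$ is attained. For that $\nu$, $\Psi^\infty$ is strictly convex in the intercept, because the Gaussian smoothing of a non-affine convex function is strictly convex. This contradicts the optimality of $\vartheta_1$ and $\vartheta_2$.

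If $\alpha=0$, the objective is $\mathbb E\ell(Y,\vartheta+T(w))+\frac\lambda2\|w\|^2$. Hence $\ell(Y,\cdot+T(w))$ is almost surely affine on $[\vartheta_1,\vartheta_2]$, with some slope $u\in L^2$. If $u=0$ almost surely, stationarity gives $w=0$. Then $\vartheta$ minimizes $\ell(Y,\cdot)$ almost surely, contrary to B.4.

Otherwise, use $\mathcal M(y,t;\kappa)\le\ell(y,t+h)+h^2/2\kappa$ with $h=-\varepsilon\alpha'u$, together with $1/\kappa_\infty(\nu)\le C(1+\nu)$ for $\nu\ge0$. For a small fixed $\varepsilon>0$, dominated convergence gives
$$J_0^\infty(\vartheta,w,\alpha')\le J_0^\infty(\vartheta,w,0)-\varepsilon\alpha'\,\mathbb Eu^2+o(\alpha')\qquad\text{as }\alpha'\downarrow0 .$$
This contradicts optimality. ∎

### G. Proofs of Lemma 7 and Corollary 1

Let $Z_j=f_j^\top a/\|f_j\|$, with correlation matrix $\hat G$. The entrywise powers satisfy $\|\hat G^{\circ p}\|\le\|\hat G\|$ by Schur's inequality. A Hermite expansion therefore gives, for any functions $g_j$,
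$$\operatorname{Var}\sum_jg_j(Z_j)\le\|\hat G\|\sum_j\operatorname{Var}g_j(Z_j).\tag{20}$$

The map $t\mapsto\sigma(t\,\cdot)$ is continuous from $[1/2,r_0]$ to Gaussian $L^2$. Indeed, this holds for continuous compactly supported $\sigma$, and the densities involved are bounded by a multiple of that of $r_0Z$. By (20), $x-\mu$ differs from $(\sigma(Z_j)-\mu_0)_j$ by a vector whose covariance has norm $o(1)$. Likewise, replacing $\sigma$ by a close $L^2$ approximation and recentering causes an error whose covariance has arbitrarily small norm.

Polynomial approximations satisfy A.2 by hypercontractivity. Lipschitz approximations satisfy A.1, because the Gaussian Poincaré inequality bounds the variance of each quadratic form by $O(k)$. Both statements remain true with $a$ adjoined. They pass to the limit of the approximations, and are preserved by projections and by adding a bounded vector. The bound A.4(a) follows from (20).

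The covariance of $(\sigma(Z_j))_j$ differs from $\mu_1^2\hat G+\mu_\star^2I$ only off the diagonal, by entries of size at most $\mu_\star^2\hat G_{ij}^2$. Its cross-covariance with $a$ is $\mu_1\hat F^\top$. Since $\|\hat F-F\|\to0$ and the projection in regime (i) has corank one, (7) gives (13).

In regime (iii), $\mu$ has entries $h(\|f_j\|)$, where $h(t)=\mathbb E\sigma(tZ)$. This function is smooth near $1$, with $h(1)=0$ and $h'(1)=\mu_2$. The variables $\sqrt{2n}(\|f_j\|-1)$ are independent of each other and of $\hat F$. They converge to $\mathcal N(0,1)$ in quadratic Wasserstein distance, and $\sum_j(\|f_j\|-1)^4\to0$ in probability. Quantile coupling therefore yields $g_1$ with $\|\mu-\mu^\circ\|\to0$ in probability. The assertion about the score follows in this regime, and is immediate in the other two. This proves Lemma 7.

For Corollary 1, note that $\operatorname{tr}\Sigma=m\mathbb E\sigma(Z)^2$. Replacing $\sigma$ by a Lipschitz function at $L^2$ distance $\varepsilon$ changes $x$ by at most $\varepsilon^2m$ in mean square. For the Lipschitz activation and $\|A\|\le1$, the Poincaré inequality gives
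$$\operatorname{Var}(x^\top Ax)\le C_\varepsilon m^2\|G\|/k\le C_\varepsilon m^2(1/k+m^{-c})=o(m^2).$$
This proves A.1.

For A.2, split the Hermite expansion of $x^\top v$ at a degree $N\ge1/c$. The low-degree part has $L^4$ norm at most $3^{N/2}\|v\|_\Sigma$. For $p>N$ we have $(m/k)\|G^{\circ p}\|\le m/k+m^{1-cp}\le C$. So the remainder has variance at most $C\|v\|^2\sum_{p>N}\sigma_p^2$, where $\sigma_p$ are the normalized Hermite coefficients of $\sigma$. Letting $N\to\infty$ proves A.2. ∎

### H. Proof of Lemma 8

Condition on $F$, or on $\hat F$ in regime (iii). Write $\xi/\|\xi\|=g_0/\|g_0\|$, where $g=(g_0,g_1)$ is standard Gaussian in $\mathbb R^{n+k}$. Fix $\theta$. The first two limits hold in probability by (13) and the concentration of Gaussian quadratic forms. The same argument shows that the covariance of $(S,T)$ converges to the covariance $\Gamma$ of $(S,T^\infty)$.

Up to a vanishing $L^2$ error, $(S,T)=(g^\top p_1,g^\top p_2)/\sqrt n$, where
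$$p_1=(a,0),\qquad p_2=\big(\theta_1B^\top R\bar x,\ \theta_2\mu_2R\bar x/\sqrt2\big),\qquad R=(\lambda I+\theta_3\Omega)^{-1}.$$
The second block of $p_2$ is zero outside regime (iii). By A.1 and (13), $p_b^\top p_{b'}/n\to\Gamma_{bb'}$ in $L^1$ with respect to $a$.

First take $\psi\in C_c^\infty$, for which we may use $z_b=\mathbb E\partial_b\psi(S,T^\infty)$. Let $x^+=(1,\bar x)$, and let $E$ be the event $\|a\|^2+\|\bar x\|^2\le Cn$, whose probability tends to one. Define
$$\Phi(g)=\mathbb E_a\big[\mathbf 1_E\,x^+\,\psi(g^\top p_1/\sqrt n,\ g^\top p_2/\sqrt n)\big].$$
Two applications of the Gaussian Poincaré inequality give
$$\mathbb E\|\Phi-\mathbb E\Phi-(\mathbb E\nabla\Phi)g\|^2\le\mathbb E\|\nabla^2\Phi\|_F^2 .$$
Marking an independent copy of $a$ by a tilde, we have
$$\|\nabla^2\Phi\|_F^2\le C\sum_{b,b'}\mathbb E\Big[\mathbf 1_E\mathbf 1_{\tilde E}\,\frac{|x^{+\top}\tilde x^+|}n\,\frac{(p_b^\top\tilde p_{b'})^2}n\Big].$$
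On these events, the first fraction is bounded and tends to zero in probability. The second is uniformly integrable by A.2. So the right side tends to zero.

Given $a$, the arguments of $\psi$ are Gaussian, with covariance tending to $\Gamma$ in probability. Thus $\mathbb E_g\psi$ and $\mathbb E_g\partial_b\psi$ converge in probability to $\mathbb E\psi(S,T^\infty)$ and $z_b$. For any random vector $v$, we have $\|\mathbb E_a[x^+v^\top]\|_F^2\le C\mathbb E\|v\|^2$. It follows that
$$\big\|\mathbb E\Phi-(\mathbb E\psi(S,T^\infty),0)\big\|\to0,\qquad\Big\|\mathbb E\nabla\Phi-n^{-1/2}\sum_bz_b\,\mathbb E_a[x^+p_b^\top]\Big\|_F\to0 .$$
Since $\mathbb E_ap_b=0$, this proves the remaining two limits in probability.

Choose a subsequence along which all these limits hold almost surely, for rational $\theta$ and a countable dense set of $\psi\in C_c^\infty$. They extend to all $\theta$ by continuity.

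Finally, let $\psi$ be as in the statement. Take a fine smooth partition of unity in $T$ on a large interval, and approximate the finitely many sections $\psi(\cdot,T_j)$ in Gaussian $L^2$. This approximates $\psi$ by $C_c^\infty$ functions in $L^2$, uniformly over laws with $S\sim\mathcal N(0,1)$ and $\mathbb ET^2\le C$. Orthogonal projections are $L^2$ contractions and $\|\mathbb E_a[\bar xf]\|\le C\|f\|_{L^2}$, so the limits extend to $\psi$. ∎

### I. Proof of Proposition 1

For the squared loss, $\mathcal M(y,t;\kappa)=(y-t)^2/2(1+\kappa)$.

(a) Sufficiency is Theorem 2. For necessity, note that the verification of A.1, A.2 and A.4(a) in Appendix G did not use (7). So Theorem 1 applies, with $w^\star=0$ and
$$V=\min_\alpha\sup_\nu\Big\{\frac{1+\alpha^2}{2(1+\kappa(\nu))}-\frac{\nu\alpha^2}2\Big\}.$$
Let $\nu_n\in(0,1]$ solve $\nu(1+\kappa(\nu))=1$. At $\nu_n$, the expression in braces equals $\nu_n/2$ for every $\alpha$. Since $-\nu_n^2\kappa'(\nu_n)\le\nu_n\kappa(\nu_n)<1$, some $\alpha$ makes $\nu_n$ stationary. Thus $V=\nu_n/2$. Likewise, the value of (8) is $\nu_\infty/2$, where $\nu_\infty(1+\kappa_\infty(\nu_\infty))=1$.

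If $\nu_n\to\nu_\infty$ for every $\lambda$, then
$$k^{-1}\operatorname{tr}\Sigma(zI+\Sigma)^{-1}\to\mathbb E\frac d{z+d}$$
at the points $z=\lambda/\nu_\infty\ge\lambda$. These points are unbounded and the spectra are bounded. By analyticity at infinity, the spectral law of $\Sigma$ converges to the law of $d$. Hence, with $\Sigma_0=\mu_1^2G+\mu_\star^2I$, we have $k^{-1}(\operatorname{tr}\Sigma^2-\operatorname{tr}\Sigma_0^2)\to0$.

On the other hand, $\Sigma=\sum_{p\text{ odd}}\sigma_p^2G^{\circ p}$ has the same diagonal as $\Sigma_0$, and all terms in its $(i,j)$ entry have the same sign. Choose an odd $p\ge3$ with $\sigma_p\ne0$. Then
$$\operatorname{tr}\Sigma^2-\operatorname{tr}\Sigma_0^2\ge2\mu_1^2\sigma_p^2\sum_{i\ne j}G_{ij}^{p+1}.$$
Since $G_{ij}^4\le\varepsilon^2G_{ij}^2+\varepsilon^{3-p}G_{ij}^{p+1}$ and $\sum_jG_{ij}^2\le C$, condition (7) follows.

(b) Let $(w,\alpha)$ minimize $J^\infty$ for $\omega=0$. Then $w$ lies in the first copy of $L^2(\mathcal P)$. In the model with $\omega>0$, replace $w$ by $w+\varepsilon(\mathbb EY)\mu_\infty$. The mean squared residual falls by $2\varepsilon\omega(\mathbb EY)^2+O(\varepsilon^2)$, while the penalty rises by $O(\varepsilon^2)$. Since $1/(1+\kappa_\infty(\nu))$ is bounded below for $\nu\ge0$, the value of $J_0^\infty$ strictly decreases for small $\varepsilon>0$. Theorem 2 completes the proof. ∎
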